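\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Sec}{Sec}
\newcommand{\KSO}{\mathbf{KSO}}
\newcommand{\LPO}{\mathbf{LPO}}
\newcommand{\AIO}{\mathbf{AIO}}
\newcommand{\DIO}{\mathbf{DIO}}
\newcommand{\up}{{\uparrow}}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\N}{\mathbb N}
\newcommand{\sU}{\mathsf U}
\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}

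\title[Product formulas for $q$-derivative grammars]
{Product formulas and numbers of terms for $q$-derivative grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen's grammatical calculus rests on the fact that the generating function
attached to a grammar is multiplicative. Han, Ji and Xiong proved a
$q$-analogue of this fact under one hypothesis on the rule and another on the
evaluation. In this paper, we give a necessary and sufficient condition for
multiplicativity, valid for every rule, every order and every evaluation in a
field. We do so for $q$-Newton series at an arbitrary base point, the theorem of
Han, Ji and Xiong being a special case at the origin. We also characterize the
grammars and evaluations that admit a symmetric bilinear product formula with any
coefficients at all. We then treat the three questions on numbers of terms left
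open by these authors. Their conjecture on the grammar $G_{\Sec}$ is proved, the
count for $G_{\Sec'}$ is expressed by Pell and Fibonacci numbers, and the count
for $G_{\maj}$ is shown to satisfy no linear recurrence with polynomial
coefficients.
\end{abstract}
\maketitle

\section{Introduction}

In 1993, Chen \cite{Chen93} attached a derivation $D$ to a context-free grammar
and computed with the series $\sum_n D^n(f)u^n/n!$. Dumont \cite{Dumont}, Chen
and Fu \cite{ChenFu} and many others made this a standard tool of enumeration.
Starting from work of Foata and Han \cite{FH}, Han, Ji and Xiong \cite{HJX}
recently built a $q$-analogue; see also the survey \cite[Section 10]{Chen26}.
Their central result \cite[Theorem 4.14]{HJX} states that the map
\begin{equation}\label{eq:gen0}
f\longmapsto\sum_{n\ge0}\phi(D^n(f))\frac{u^n}{(q;q)_n}
\end{equation}
is multiplicative, provided that the rule $R$ and the evaluation $\phi$ satisfy
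\begin{align}
R(s_{j+1})&=q\,\up R(s_j),\label{eq:H1}\\
\phi(s_{j+1})&=\phi(s_j)\label{eq:H2}
\end{align}
for all variables $s_j$. We know of no version of this theorem with weaker
hypotheses.

The aim of this paper is to find the exact range of the product formula. First,
\eqref{eq:H2} is the case $a=0$ of the condition
\begin{equation}\label{eq:alin}
\phi(s_j)-\phi(s_{j+1})=a\,\phi(R(s_j)),
\end{equation}
and any $a$ is allowed once $u^n$ is replaced by
$(u-a)(u-aq)\cdots(u-aq^{n-1})$. Secondly, the two sides of \eqref{eq:H1} need
only have the same generating function. Theorem \ref{thm:main} shows that these
weaker conditions are sufficient. It also shows that over a field they are
necessary, apart from degenerate cases, for which it gives a separate necessary
and sufficient condition. Theorem \ref{thm:any} decides when there is a symmetric
product formula with arbitrary coefficients. For rules satisfying \eqref{eq:H1},
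no further evaluations arise in this way (Corollary \ref{cor:rigid}). A product
formula free of all hypotheses does not exist (Example \ref{ex:none}).

Multiplicative Taylor maps for twisted derivations are familiar in the theory of
$q$-difference equations; see Hardouin \cite{Hardouin}, Masuoka, Saito and
Umemura \cite{MSU}, and Le Stum and Quir\'os \cite{LSQ}, who also use a basis of
Newton type. In those works the operator is a twisted derivation, and a
compatibility with the shift is built into the setting. Here the compatibility
has to be derived. Moreover, the operator of a $q$-grammar reorders the letters
after each step, so that in general it is not a twisted derivation.

Sections \ref{sec:newton} and \ref{sec:def} contain the preliminaries, and
Section \ref{sec:calc} contains the results just described. In Section
\ref{sec:perm}, we obtain a one-parameter extension of Stanley's formula for the
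$q$-Eulerian polynomials. We also show that the major index grammar $G_{\maj}$,
which has no symmetric product formula, has a twisted one.

Finally, Section \ref{sec:terms} is concerned with the number of terms in
$D^n(f)$. In \cite[Appendix III]{HJX}, this number is left undetermined for three
grammars. We prove the conjectured formula for $G_{\Sec}$ and find a closed
formula for $G_{\Sec'}$. For $G_{\maj}$ we give a lattice path model, determine
the growth up to constant factors, and prove that the sequence is not
P-recursive.

\section{$q$-derivative and $q$-Newton series}\label{sec:newton}

Let $\mathbb K$ be a commutative ring with unity of characteristic zero.
Throughout, $\V$ is a commutative $\mathbb K[q]$-algebra in which $q$ and all
$1-q^n$ $(n\ge1)$ are invertible. We write
$(z;q)_n=(1-z)(1-zq)\cdots(1-zq^{n-1})$ and
\[
D_qF(u)=\frac{F(u)-F(qu)}{u}.
\]
For polynomials $F$ and $H$, we have
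\begin{gather}
F(qu)=F(u)-uD_qF(u),\qquad D_q\bigl(F(qu)\bigr)=q\,(D_qF)(qu),\label{eq:shift}\\
D_q(FH)=D_qF(u)\,H(qu)+F(u)\,D_qH(u).\label{eq:Dqprod}
\end{gather}

Fix $a\in\V$, and consider the basis of $\V[u]$ that occurs in Jackson's
$q$-Taylor formula (see \cite{KC}):
\[
b_n(u)=\frac{(u-a)(u-aq)\cdots(u-aq^{n-1})}{(q;q)_n}.
\]
It satisfies $D_qb_n=b_{n-1}$, and the ideal $(b_n)$ is spanned by
$b_n,b_{n+1},\ldots$. Hence the commutative ring
$\mathcal N_a=\varprojlim\V[u]/(b_n)$ consists of the formal sums
$F=\sum_{n\ge0}c_nb_n$, which we call \emph{$q$-Newton series}. The operations
$D_q$, $F\mapsto F(qu)$ and $F\mapsto F(aq^k)$ for $k\ge0$ extend to
$\mathcal N_a$ by continuity. So do \eqref{eq:shift} and \eqref{eq:Dqprod}, and
we have $c_n=(D_q^nF)(a)$.

Clearly $\mathcal N_0=\V[[u]]$. If $\V$ is a field and $a\ne0$, the Chinese
remainder theorem identifies $\mathcal N_a$ with the ring of all $\V$-valued
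functions on $\{a,aq,aq^2,\ldots\}$.

\begin{Proposition}\label{prop:newton}
Let $F=\sum c_nb_n$ and $H=\sum d_nb_n$. The coefficient of $b_n$ in $F(qu)$ is
$q^n(c_n-ac_{n+1})$. The coefficient of $b_n$ in $FH$ is
\begin{equation}\label{eq:trinomial}
\sum_{i+j+k=n}\frac{(q;q)_n}{(q;q)_i(q;q)_j(q;q)_k}\,
(-a)^kq^{\binom k2}\,c_{i+k}\,d_{j+k}.
\end{equation}
\end{Proposition}

\begin{proof}
The first claim follows from \eqref{eq:shift}. Iterating \eqref{eq:Dqprod} gives
the $q$-Leibniz formula
\[
D_q^n(FH)(a)=\sum_{r=0}^n\frac{(q;q)_n}{(q;q)_r(q;q)_{n-r}}\,c_r\,(D_q^{n-r}H)(aq^r).
\]
By \eqref{eq:shift}, the value of a series at $aq^r$ is the value at $a$ of its
image under the operator $(aD_q;q)_r$. Expand this operator by the $q$-binomial
theorem and put $r=i+k$.
\end{proof}

At $q=1$, \eqref{eq:trinomial} becomes the weighted Hurwitz product of Guo and
Keigher \cite{GK}.

\section{$q$-derivative grammars}\label{sec:def}

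\subsection{Rules, orders and evaluations}
We recall the framework of \cite{HJX}. Let $S$ be a set of master variables, let
$\mathbb S=\{s_j:s\in S,\ j\ge0\}$, and let $\E$ be the group algebra over
$\mathbb K[q]$ of the free group on $\mathbb S$. The algebra endomorphism $\up$
sends $s_j$ to $s_{j+1}$.

A \emph{rule} is a map $R\colon\mathbb S\to\E$. It extends uniquely to a linear
operator $\partial$ on $\E$ such that
\begin{equation}\label{eq:partial}
\partial(fg)=\partial(f)\,\up g+f\,\partial(g).
\end{equation}
An \emph{order} is a linear operator $\rho$ that permutes the letters of each
reduced word. The order $\KSO$ is the identity. For $S=\{x,y\}$, the orders
$\LPO$, $\AIO$ and $\DIO$ sort the letters according to the respective lists
\[
x_0,x_1,\ldots,y_0,y_1,\ldots;\qquad x_0,y_0,x_1,y_1,\ldots;\qquad
\ldots,x_1,y_1,x_0,y_0.
\]
A \emph{$q$-grammar} is a triple $G=(S,R,\rho)$, and its \emph{$q$-derivative} is
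$D=\rho\circ\partial$. An \emph{evaluation} is a homomorphism of
$\mathbb K[q]$-algebras $\phi\colon\E\to\V$. We put $\ell_n=\phi\circ D^n$.

\subsection{Defects and lifetime}

\begin{Definition}
Let $G$ be a $q$-grammar, let $\phi$ be an evaluation and let $a\in\V$.
\begin{itemize}
\item The \emph{$q$-Newton generating function} of $f\in\E$ is
\[
\gen_a(f)=\sum_{n\ge0}\phi(D^n(f))\,b_n(u)\in\mathcal N_a.
\]
\item The evaluation is \emph{$a$-linear} if \eqref{eq:alin} holds for all
$s_j\in\mathbb S$.
\item The \emph{defects} of $G$ are the expressions
$\delta(s_j)=R(s_{j+1})-q\,\up R(s_j)$.
\item The \emph{lifetime} $\nu$ of $(G,\phi)$ is the least $k\ge0$ such that
$\phi(\up^kR(s_j))=0$ for all $s_j\in\mathbb S$. If there is no such $k$, we set
$\nu=\infty$ and call the pair \emph{nondegenerate}.
\end{itemize}
\end{Definition}

Thus $\gen_0$ is the map \eqref{eq:gen0}, and $0$-linear means master-linear in
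the sense of \cite{HJX}. A $0$-linear evaluation has lifetime $0$ or $\infty$.
For every pair $(G,\phi)$, we have $\gen_a(1)=1$ and
$D_q\gen_a(f)=\gen_a(D(f))$.

\section{$q$-grammatical calculus}\label{sec:calc}

Subsection \ref{sub:prop} collects the properties of $\partial$ that we need. The
main theorem is proved in Subsection \ref{sub:main}. Subsection \ref{sub:any}
deals with product formulas whose coefficients are not prescribed, and Subsection
\ref{sub:ex} gives examples.

\subsection{Properties of the $q$-derivative}\label{sub:prop}
Let $\mathfrak C$ be the two-sided ideal of $\E$ generated by the elements
$st-ts$ with $s,t\in\mathbb S$. The quotient $\E/\mathfrak C$ is commutative, so
$\rho(f)-f\in\mathfrak C$ for all $f$. We call a linear map $\theta$ from $\E$ to
an algebra a \emph{twisted derivation} if
\[
\theta(fg)=\theta(f)\beta(g)+\alpha(f)\theta(g)
\]
for two algebra homomorphisms $\alpha$ and $\beta$. For instance, $\alpha-\beta$
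satisfies this identity.

\begin{Proposition}\label{prop:basic}
\leavevmode
\begin{enumerate}
\item A twisted derivation that vanishes on $\mathbb S$ is zero.
\item The operator $\delta=\partial\up-q\up\partial$ satisfies
$\delta(fg)=\delta(f)\,\up^2g+\up f\,\delta(g)$.
\item There are linear operators $W_{n,k}$ on $\E$ such that
\[
\partial^n(fg)=\sum_{k=0}^n\partial^k(f)\,W_{n,k}(g).
\]
\item If $\ell_n$ vanishes on $\mathfrak C$, then $\ell_{n+1}=\ell_n\partial$. In
particular, $\ell_1=\phi\partial$.
\item If every $\ell_n$ vanishes on $\mathfrak C$, then the maps $\ell_n$ are
unchanged when $\rho$ is replaced by any other order.
\end{enumerate}
\end{Proposition}

\begin{proof}
For (1), note that $\theta(1)=0$ and
$\theta(s^{-1})=-\alpha(s)^{-1}\theta(s)\beta(s)^{-1}$. Parts (2) and (3) follow
from \eqref{eq:partial}, the latter by induction with
$W_{n+1,k}=\up W_{n,k-1}+\partial W_{n,k}$, as in Ore \cite{Ore}. If $\ell_n$
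vanishes on $\mathfrak C$, then $\ell_n\rho'\partial=\ell_n\partial$ for every
order $\rho'$. This gives (4), and (5) follows by induction.
\end{proof}

\subsection{$q$-Newton generating function}\label{sub:main}

\begin{Theorem}\label{thm:main}
Let $G$ be any $q$-grammar, let $\phi$ be any evaluation, and let $a\in\V$.
Consider the following statements.
\begin{enumerate}
\item[(i)] $\gen_a(fg)=\gen_a(f)\gen_a(g)$ for all $f,g\in\E$.
\item[(ii)] The evaluation $\phi$ is $a$-linear, and $\gen_a(\delta(s_j))=0$ for
all $s_j\in\mathbb S$.
\item[(iii)] There are invertible series $X_s\in\mathcal N_a$ $(s\in S)$ such
that the homomorphism $\Psi\colon s_j\mapsto X_s(q^ju)$ satisfies
\[
D_q\Psi(s_j)=\Psi(R(s_j)),\qquad X_s(aq^j)=\phi(s_j)\qquad(s_j\in\mathbb S).
\]
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(A)] Statements {\rm(ii)} and {\rm(iii)} are equivalent. They imply
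{\rm(i)}, with $\gen_a=\Psi$.
\item[(B)] If $\V$ is a field and $(G,\phi)$ is nondegenerate, then {\rm(i)},
{\rm(ii)} and {\rm(iii)} are equivalent.
\item[(C)] If $\V$ is a field, and $\nu<\infty$ or $a\ne0$, then {\rm(i)} holds
if and only if
\begin{equation}\label{eq:level}
\phi(s_{j+k})-\phi(s_{j+k+1})=aq^k\phi(\up^kR(s_j))
\end{equation}
for all $s_j\in\mathbb S$ and all $0\le k<\nu$.
\end{enumerate}
Whenever {\rm(i)} holds, $\gen_a$ is independent of the order.
\end{Theorem}

Statement (i) says that $\phi(D^n(fg))$ is given by \eqref{eq:trinomial} with
$c_i=\phi(D^i(f))$ and $d_j=\phi(D^j(g))$. Theorem 4.14 of \cite{HJX} is the
implication (ii)$\Rightarrow$(i) when $a=0$ and all defects are zero in $\E$.

\begin{proof}
Write $\Gamma=\gen_a$. If (i) holds, then $\Gamma$ vanishes on $\mathfrak C$,
since $\mathcal N_a$ is commutative. By Proposition \ref{prop:basic}(4) and (5),
$\Gamma$ is then independent of the order, and $\Gamma\partial=D_q\Gamma$. Taking
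$X_s=\Gamma(s_0)$, we see that (iii) follows from (i) together with
\begin{equation}\label{eq:equiv}
\Gamma(\up g)(u)=\Gamma(g)(qu)\qquad(g\in\E).
\end{equation}

\smallskip
\noindent\textbf{Step 1: (iii) implies (i) and (ii).}
We have $\Psi(\up f)(u)=\Psi(f)(qu)$ and $\Psi(f)(a)=\phi(f)$ for all $f$. The
map $\Psi\partial-D_q\Psi$ is a twisted derivation vanishing on $\mathbb S$, so
it is zero. Since $\Psi\rho=\Psi$, we get $\Psi D=D_q\Psi$. Hence
$\ell_n(f)=(D_q^n\Psi(f))(a)$, that is, $\Gamma=\Psi$. This proves (i). The first
identity in \eqref{eq:shift}, taken at $u=a$, shows that $\phi$ is $a$-linear.
The second shows that $\Psi\delta=0$.

\smallskip
\noindent\textbf{Step 2: (ii) implies (iii).}
We show by induction on $n$ that $\Gamma$ is multiplicative modulo $b_{n+1}$. For
$n=0$, this is the multiplicativity of $\phi$. Assume it for $n$. Then
$\ell_0,\ldots,\ell_n$ vanish on $\mathfrak C$, so $\ell_{k+1}=\ell_k\partial$ for
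$k\le n$. By Proposition \ref{prop:basic}(2), the reduction of $\Gamma\delta$
modulo $b_{n+1}$ is a twisted derivation. It vanishes on $\mathbb S$ by (ii), so
$\ell_k\delta=0$ for $k\le n$. We claim that
\begin{equation}\label{eq:lk}
\ell_k\up=q^k(\ell_k-a\ell_{k+1})\qquad(0\le k\le n).
\end{equation}
For $k=0$, this holds because the twisted derivation
$\phi-\phi\up-a\phi\partial$ vanishes on $\mathbb S$. For $1\le k\le n$, it
follows from the case $k-1$, since
\[
\ell_k\up=\ell_{k-1}\partial\up=q\,\ell_{k-1}\up\partial
=q^k(\ell_{k-1}-a\ell_k)\partial=q^k(\ell_k-a\ell_{k+1}).
\]
By Proposition \ref{prop:newton}, \eqref{eq:lk} says that \eqref{eq:equiv} holds
modulo $b_{n+1}$. We also have $\Gamma\partial\equiv D_q\Gamma$ modulo $b_{n+1}$.
Therefore, to the same modulus,
\[
D_q\Gamma(fg)\equiv\Gamma(\partial f)\Gamma(\up g)+\Gamma(f)\Gamma(\partial g)
\equiv D_q\bigl(\Gamma(f)\Gamma(g)\bigr).
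\]
So $\Gamma(fg)$ and $\Gamma(f)\Gamma(g)$ have the same coefficients of
$b_1,\ldots,b_{n+1}$, as well as of $b_0$. This completes the induction. Letting
$n\to\infty$ gives (i) and \eqref{eq:equiv}, hence (iii). Part (A) is proved.

\smallskip
\noindent\textbf{Step 3: (B) and (C) for $a=0$.}
If $\nu=0$, then $\ell_1=\phi\partial=0$ and $\Gamma=\phi$. So (i) holds, and
\eqref{eq:level} is an empty condition. Let $\nu>0$ and assume (i). Computing
$D_q\Gamma(fg)$ by \eqref{eq:Dqprod} and by \eqref{eq:partial}, we find that
\[
\Gamma(\partial f)\,\bigl(\Gamma(\up g)(u)-\Gamma(g)(qu)\bigr)=0.
\]
The first factor is nonzero for some $f\in\mathbb S$, and $\V[[u]]$ is a domain.
Hence \eqref{eq:equiv} and (iii) hold, which proves (B). In particular $\phi$ is
$0$-linear, which forces $\nu=\infty$. So (i) fails if $0<\nu<\infty$. In that
case \eqref{eq:level} fails too, since for $k=0$ it says that $\phi$ is
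$0$-linear.

\smallskip
\noindent\textbf{Step 4: (B) and (C) for $a\ne0$.}
Put $\chi_k(f)=\Gamma(f)(aq^k)$ and $\phi_k=\phi\up^k$. Then (i) holds if and only
if every $\chi_k$ is multiplicative. We have $\chi_0=\phi$, and
$\chi_{k+1}=\chi_k-aq^k\chi_kD$ by \eqref{eq:shift}.

Suppose that $\chi_k=\phi_k$. Then $\chi_{k+1}=\phi_k-\theta$, where
$\theta=aq^k\phi_k\partial$, and \eqref{eq:partial} gives
\[
\chi_{k+1}(fg)-\chi_{k+1}(f)\chi_{k+1}(g)
=\theta(f)\bigl(\chi_{k+1}(g)-\phi_{k+1}(g)\bigr).
\]
If $k<\nu$, then $\theta\ne0$, so $\chi_{k+1}$ is multiplicative if and only if
$\chi_{k+1}=\phi_{k+1}$. By Proposition \ref{prop:basic}(1), this is condition
\eqref{eq:level} for the given $k$. If $k=\nu$, then $\theta=0$, and
$\chi_l=\phi_\nu$ is multiplicative for all $l\ge\nu$. Induction on $k$ proves
(C). If $\nu=\infty$ and (i) holds, we have found that $\chi_k=\phi_k$ for all
$k$. This gives \eqref{eq:equiv}, hence (iii), and (B) follows.
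\end{proof}

\subsection{General product formulas}\label{sub:any}
One may ask whether some other kind of generating function succeeds where
$\gen_a$ fails. The next theorem assumes nothing about the coefficients of the
formula except symmetry.

\begin{Theorem}\label{thm:any}
Let $G$ be any $q$-grammar and let $\phi$ be any evaluation in a field $\V$. The
following are equivalent.
\begin{enumerate}
\item[(a)] There are constants $c^{\,n}_{ij}=c^{\,n}_{ji}$ in $\V$ such that
\[
\phi(D^n(fg))=\sum_{i,j=0}^nc^{\,n}_{ij}\,\phi(D^i(f))\,\phi(D^j(g))
\qquad(n\ge0,\ f,g\in\E).
\]
\item[(b)] $\phi(D^n(st))=\phi(D^n(ts))$ for all $n\ge0$ and $s,t\in\mathbb S$.
\item[(c)] Every $\ell_n$ vanishes on $\mathfrak C$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly (a) implies (b). Assume (b). The map $\ell_0$ vanishes on $\mathfrak C$.
Suppose that $\ell_0,\ldots,\ell_{n-1}$ do, so that $\ell_k=\phi\partial^k$ for
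$k\le n$. Let $z=st-ts$ and $f,g\in\E$, and put $h=f\,\up g$. By
\eqref{eq:partial}, $\partial(fzg)\equiv\partial(z)h$ modulo $\mathfrak C$.
Proposition \ref{prop:basic}(3) gives
\[
\ell_n(fzg)=\ell_{n-1}(\partial(z)h)
=\sum_{k=0}^{n-1}\ell_{k+1}(z)\,\phi(W_{n-1,k}(h))=0.
\]
This proves (c) by induction.

Assume (c), and fix $n$. Let $(\ell_i)_{i\in J}$ be a basis of the $\V$-span of the
functions $\ell_0,\ldots,\ell_n$. By Proposition \ref{prop:basic}(3) and (4), we
have $\ell_n(fg)=\sum_{i\in J}\ell_i(f)\lambda_i(g)$ for some functions
$\lambda_i$. Choose $f_j\in\E$ $(j\in J)$ so that the matrix $(\ell_i(f_j))$ is
invertible. Then each $\lambda_i$ is a linear combination of the functions
$g\mapsto\ell_n(f_jg)=\ell_n(gf_j)$, and these lie in the span of the $\ell_i$. So
$\ell_n(fg)=\sum_{i,j\in J}c^{\,n}_{ij}\ell_i(f)\ell_j(g)$. These coefficients are
unique, and hence symmetric.
\end{proof}

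For rules satisfying \eqref{eq:H1}, the first derivative decides everything.

\begin{Corollary}\label{cor:rigid}
Suppose that $G$ satisfies \eqref{eq:H1} and that $\V$ is a field. The following
are equivalent, and they are equivalent to the conditions of Theorem
\ref{thm:any}.
\begin{enumerate}
\item The map $\gen_a$ is multiplicative for some $a\in\V$.
\item There are constants $c_{ij}$, not assumed symmetric, such that
$\ell_1(fg)=\sum_{i,j\le1}c_{ij}\ell_i(f)\ell_j(g)$ for all $f,g\in\E$.
\item $\ell_1(st)=\ell_1(ts)$ for all $s,t\in\mathbb S$.
\item Either $\phi\circ R=0$, or $\phi$ is $a$-linear for some $a\in\V$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Theorem \ref{thm:main} shows that (4) implies (1). By \eqref{eq:trinomial}, (1)
implies Theorem \ref{thm:any}(a), which implies (2) and (3). To derive (4), we may
assume that $\ell_1(t)\ne0$ for some $t\in\mathbb S$. We have
\[
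\ell_1(tg)=\ell_1(t)\phi(\up g)+\phi(t)\ell_1(g).
\]
Under (2), it follows that $\phi\up=c\phi-a\ell_1$ for some constants $c$ and $a$,
and evaluation at $1$ gives $c=1$. Under (3), it follows that
$\ell_1(t)\phi(s-\up s)=\ell_1(s)\phi(t-\up t)$ for all $s\in\mathbb S$, and we take
$a=\phi(t-\up t)/\ell_1(t)$.
\end{proof}

\subsection{Examples}\label{sub:ex}
In the next three examples, the order is arbitrary.

\begin{Example}
For the $q$-tangent rule $x_j\to q^j(1+x_jx_{j+1})$, the evaluation in
$\mathbb Q(q,a,x)$ given by
\[
\phi(x_0)=x,\qquad \phi(x_{j+1})=\frac{\phi(x_j)-aq^j}{1+aq^j\phi(x_j)}
\]
is $a$-linear. So $\gen_a$ is multiplicative, although \eqref{eq:H2} fails.
\end{Example}

\begin{Example}
Take $x_j\to q^jx_j$ and $y_j\to q^jy_j+j(x_0-y_0)$, and let $\phi(x_j)=x$ and
$\phi(y_j)=y$ be nonzero elements of a field. Here $\delta(y_0)=x_0-y_0$, so
\eqref{eq:H1} fails even modulo $\mathfrak C$. The map $\gen_0$ is multiplicative
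if and only if $x=y$. Necessity follows from (ii). Sufficiency follows from (iii),
with both series equal to $x\sum_nu^n/(q;q)_n$.
\end{Example}

\begin{Example}\label{ex:none}
Take $x_j\to q^jx_j$ and $y_j\to0$, with $\phi(x_j)=1$ and $\phi(y_j)=q^j$. This
rule satisfies \eqref{eq:H1}. We have $\ell_n(y_0)=\ell_n(1)$ for all $n$, whereas
$\ell_1(x_0y_0)=q$ and $\ell_1(x_0)=1$. So in general the sequences $\ell_n(f)$ and
$\ell_n(g)$ do not even determine $\ell_1(fg)$.
\end{Example}

\section{$q$-Grammars for permutations}\label{sec:perm}

From now on $\mathbb K=\mathbb Z$. For $\sigma\in\mathfrak S_n$, let
$\Des\sigma=\{i<n:\sigma_i>\sigma_{i+1}\}$, let $\maj\sigma$ be the sum of the
elements of $\Des\sigma$, and let $\inv\sigma$ be the number of inversions.

\subsection{$q$-grammatical calculus for $q$-inv-Eulerian polynomials}
The grammar $G_{\inv}$ has the rule $x_j,y_j\to q^jy_jx_{j+1}$ and the order
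$\AIO$. It is shown in \cite[Section 5.2]{HJX} that, for $n\ge1$,
\begin{equation}\label{eq:invlabel}
D^n(x_0)=\sum_{\sigma\in\mathfrak S_n}q^{\inv\sigma}\,y_0w_1\cdots w_{n-1}x_n,
\end{equation}
where $w_j=y_j$ if $n-j\in\Des\sigma$, and $w_j=x_j$ otherwise. The case $a=0$ of
the following identity is Stanley's formula \cite{Stanley}.

\begin{Theorem}
In $\mathcal N_a$ over $\mathbb Q(q,a,t)$, we have
\[
\frac1{1-t\sum_{n\ge0}b_n(u)}=\frac1{1-t}+\sum_{n\ge1}
\frac{t\sum_{\sigma\in\mathfrak S_n}q^{\inv\sigma}
\prod_{i\in\Des\sigma}\bigl(t\,(a;q)_{n-i}\bigr)}
{\prod_{j=0}^n\bigl(1-t\,(a;q)_j\bigr)}\,b_n(u).
\]
\end{Theorem}

\begin{proof}
We follow the computation of \cite[Section 5.3]{HJX} with a different evaluation.
Put $r_j=t\,(a;q)_j$, $\phi(x_j)=1/(1-r_j)$ and $\phi(y_j)=r_j/(1-r_j)$. Since
$r_j-r_{j+1}=aq^jr_j$, this evaluation is $a$-linear. The defects are zero, so
$\gen_a$ is multiplicative and may be computed with $\partial$. For $n\ge1$,
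induction gives
\[
\partial^n(x_0^{-1})=-x_0^{-1}y_0(x_1-y_1)\cdots(x_{n-1}-y_{n-1}),
\]
which evaluates to $-t$. Hence $\gen_a(x_0^{-1})=1-t\sum_nb_n$. Its inverse is
$\gen_a(x_0)$, which we read off from \eqref{eq:invlabel}.
\end{proof}

\subsection{$q$-grammatical calculus for $q$-maj-Eulerian polynomials}
The grammar $G_{\maj}$ has the rule $x_j,y_j\to q^jx_0y_0$ and the order $\LPO$.
It is used in \cite{HJX} with $\phi(x_j)=xq^j$ and $\phi(y_j)=yq^j$. Since
\[
\ell_1(x_0y_0)=xy(x+qy)\ne xy(qx+y)=\ell_1(y_0x_0),
\]
this pair has no symmetric product formula. To obtain a substitute, we give
$\mathbb Q(q)[x,y]$ the associative product defined, for $F$ homogeneous of degree
$m$, by
\[
(F*H)(x,y)=F(x,y)\,H(x,q^my).
\]

\begin{Proposition}
Let $f$ and $g$ be words without inverses, sorted by $\LPO$. If $f$ has length $m$
and $g$ contains $r$ letters $y_j$, then
\[
q^{mr}\phi\bigl(D^n(\LPO(fg))\bigr)
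=\sum_{k=0}^n\binom nk\,\phi(D^k(f))*\phi(D^{n-k}(g)).
\]
\end{Proposition}

\begin{proof}
Write $[i]=(1-q^i)/(1-q)$. Differentiating a letter $x_j$ (resp.\ $y_j$) that is
followed by $l$ letters multiplies the value of the word by $q^ly$ (resp.\
$q^lx$). So $\phi D=\Delta\phi$ on sorted words, where $\Delta$ is the linear
operator
\[
\Delta(x^iy^j)=q^j[i]\,x^iy^{j+1}+[j]\,x^{i+1}y^j.
\]
With $T=x-y$, a check on monomials gives
\begin{equation}\label{eq:inner}
(1-q)\Delta(F)=F*T-T*F.
\end{equation}
Hence $\Delta$ is an ordinary derivation for $*$. Apply Leibniz's rule to
$\phi(f)*\phi(g)=q^{mr}\phi(fg)$.
\end{proof}

By \cite[Theorem 5.3]{HJX}, the value of $\phi(D^n(x_0))$ at $x=1$ is
$\sum_\sigma q^{\maj\sigma}y^{1+|\Des\sigma|}$ for $n\ge1$. Iterating
\eqref{eq:inner}, and using
$T^{*k}*x*T^{*(n-k)}=x\prod_{0\le i\le n,\,i\ne k}(x-q^iy)$, we obtain a
grammatical derivation of the classical identity of MacMahon and Carlitz
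\cite{Carlitz}:
\[
\frac{\sum_{\sigma\in\mathfrak S_n} q^{\maj\sigma}y^{1+|\Des\sigma|}}{(y;q)_{n+1}}
=\frac1{(1-q)^n}\sum_{k=0}^n\binom nk\frac{(-1)^k}{1-q^ky}
=\sum_{r\ge0}[r]^ny^r.
\]

\section{Numbers of terms of the $q$-grammars}\label{sec:terms}

A \emph{term} of $f\in\E$ is a word with nonzero coefficient, and $\Omega(f)$ is
the number of terms. The grammars $G_{\Sec}$ and $G_{\Sec'}$ both have the rule
\[
x_j\to q^j(1+x_jx_{j+1}),\qquad y_j\to q^jy_jx_{j+1},
\]
and their orders are $\DIO$ and $\LPO$, respectively. Our first theorem is
\cite[Conjecture III.7]{HJX}.

\begin{Theorem}\label{thm:Sec}
For $G_{\Sec}$, we have $\Omega(D(y_0))=1$, $\Omega(D^2(y_0))=3$, and
\[
\Omega(D^n(y_0))=
\begin{cases}
\frac16(20k^3+33k^2+k-6),& n=2k+1,\ k\ge1,\\[3pt]
\frac16k(k+1)(20k-17),& n=2k,\ k\ge2.
\end{cases}
\]
\end{Theorem}

\begin{Theorem}\label{thm:Sec2}
Define the Pell and Fibonacci numbers by $\sum P_nt^n=t/(1-2t-t^2)$ and
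$\sum F_nt^n=t/(1-t-t^2)$. For $G_{\Sec'}$ and $n\ge1$, we have
\[
\Omega(D^n(y_0))=2P_n-F_n.
\]
\end{Theorem}

\begin{Theorem}\label{thm:maj}
Let $v=0.7548\ldots$ be the real root of $v^3+v^2=1$, and put
\[
\mu=\frac{(1+v^2)(v+2)}v=5.7290\ldots,\qquad
\gamma=1+\frac{\pi}{\arccos\bigl(\frac12\sqrt{1+v^2}\bigr)}=4.5149\ldots.
\]
For $G_{\maj}$, there are constants $C_1,C_2>0$ such that
\begin{equation}\label{eq:growth}
C_1\,\mu^nn^{-\gamma}\le\Omega(D^n(x_0))\le C_2\,\mu^nn^{-\gamma}\qquad(n\ge1).
\end{equation}
The sequence $\Omega(D^n(x_0))$ satisfies no nontrivial linear recurrence with
polynomial coefficients.
\end{Theorem}

The three theorems are proved in the next three subsections. The rules have
coefficients in $\N[q]$, so there is no cancellation. Hence the terms of $D^n(w)$
are the words reached from $w$ by $n$ \emph{moves}. A move replaces one letter $s$
by a term of $R(s)$, applies $\up$ to the letters on its right, and sorts the
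result.

\subsection{The grammar $G_{\Sec}$}
For $j\ge0$, consider the pairwise distinct words
\begin{align*}
A(j,r,m)&=x_{j+1}^r\,x_j^{m-r}\,y_j&&(1\le r\le m),\\
B(j,r,m)&=x_{j+1}^r\,y_{j+1}\,x_j^{m-r}&&(0\le r\le m).
\end{align*}
The moves at the letter $y$ are
\begin{itemize}
\item[(M1)] $A(j,r,m)\to A(j,r+1,m+1)$;
\item[(M2)] $B(j,r,m)\to A(j+1,1,m+1)$.
\end{itemize}
For a move at a letter $x$, let $c\in\{0,\ldots,m-1\}$ be the number of letters
$x$ on its right. Put $\epsilon=0$ if the letter is deleted and $\epsilon=1$
otherwise, and let $m'=m-1+2\epsilon$. These moves are
\begin{itemize}
\item[(M3)] $A(j,r,m)\to A(j+1,c+\epsilon,m')$ if $c<r$, where $A(j+1,0,m')$
stands for $B(j,m',m')$;
\item[(M4)] $B(j,r,m)\to B(j+1,c+\epsilon,m')$ if $c<r$;
\item[(M5)] $A(j,r,m)\to B(j,c+\epsilon,m')$ and
$B(j,r,m)\to B(j,c+\epsilon,m')$ if $c\ge r$.
\end{itemize}
Since $D(y_0)=A(0,1,1)$, each term of $D^n(y_0)$ is a word $A$ or $B$ with
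$m=n-2d$, where $d\ge0$ is the number of deletions.

\begin{Proposition}\label{prop:Sec}
For $n\ge2$, the terms of $D^n(y_0)$ are the following words, where $m=n-2d$ with
$d\in\N$:
\begin{enumerate}
\item $A(0,n,n)$ and $B(0,n-2,n-2)$;
\item $A(j,r,m)$, where $1\le j\le n-r$ if $d=0$, $1\le j\le n-r-1$ if $d=1$, and
$2\le j\le n-r-1$ if $d\ge2$;
\item $B(j,r,m)$ with $1\le j\le n-2$, except for $B(j,0,n)$, $B(j,n,n)$,
$B(1,1,n)$ and $B(1,0,n-2)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Call this list $\mathcal W_n$. The terms of $D^2(y_0)$ are $A(0,2,2)$, $B(0,0,0)$
and $A(1,1,2)$, as claimed. Let $n\ge3$. We first show that every move leads from
$\mathcal W_{n-1}$ into $\mathcal W_n$.

A word with $j=0$ can come only from $A(0,n-1,n-1)$, by (M1) or by (M3) with
$c=\epsilon=0$. This gives (1).

In $\mathcal W_{n-1}$, the words $B$ have $j\le n-3$. The words $A$ have
$j+r\le n-1$, with equality only if $d=0$. By (M1)--(M3), a new word $A$ therefore
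has $j+r\le n$, with equality only if $d=0$. If it has $j=1$, then it comes from a
word $A$ with $j=1$ by (M1), from $B(0,n-3,n-3)$ by (M2), or from $A(0,n-1,n-1)$
by (M3). In each case $d\le1$. This gives (2).

A new word $B$ has $j\le n-2$, since a move from $A$ to $B$ preserves $j$. A move
with $\epsilon=1$ gives $1\le c+\epsilon\le m'-1$, which excludes $B(j,0,n)$ and
$B(j,n,n)$. The words $B(1,1,n)$ and $B(1,0,n-2)$ would require (M4) or (M5) with
$c=0$ and $m=n-1$. They would thus come from some $B(0,r,n-1)$ or from
$B(1,0,n-1)$, and these are not in $\mathcal W_{n-1}$. This gives (3).

Conversely, we give a predecessor in $\mathcal W_{n-1}$ for each word of
$\mathcal W_n$. The words in (1) were treated above. For the others, the following
table applies.
\[
\begin{array}{l|l|l|l}
\text{word}&\text{case}&\text{predecessor}&\text{move}\\ \hline
A(j,r,m)&r\ge2&A(j,r-1,m-1)&\text{(M1)}\\
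&r=1,\ d\ge1&B(j-1,m-1,m-1)&\text{(M2)}\\
&r=1,\ d=0,\ j\ge2&A(j-1,1,n-1)&\text{(M3)}\\
&r=1,\ d=0,\ j=1&A(0,n-1,n-1)&\text{(M3)}\\ \hline
B(j,r,m)&d\le1,\ r+d\ge2&A(j,1,n-1)&\text{(M5)}\\
&d\le1,\ r+d=1&B(j-1,2,n-1)&\text{(M4)}\\
&d=2,\text{ or }d\ge3,\ j\ge2&B(j-1,m+1,m+1)&\text{(M4)}\\
&d\ge3,\ j=1&B(1,0,m+1)&\text{(M5)}
\end{array}
\]
In rows three and four, $c=0$ and $\epsilon=1$. In rows five and six, $c=r+d-1$ and
$\epsilon=1-d$. In the last two rows, $c=r$ and $\epsilon=0$. In row six, the
exceptions in (3) force $j\ge2$, hence $n\ge4$, so that $B(j-1,2,n-1)$ does lie in
$\mathcal W_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sec}]
Let $n\ge3$, and let $m$ run over the nonnegative numbers $n,n-2,\ldots$. In (2),
there are $n-r-\min(d,2)$ values of $j$ for each pair $(r,m)$. So (2) contains
\[
\sum_m\left((n-2)m-\binom{m+1}2\right)+2n+(n-2)
\]
words, while (3) contains $(n-2)\sum_m(m+1)-2(n-2)-2$ words. Since
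$\sum_m(2m+1)=\binom{n+2}2$, we get
\[
\Omega(D^n(y_0))=n+2+(n-2)\binom{n+2}2-\sum_m\binom{m+1}2.
\]
The last sum equals $k(k+1)(4k+5)/6$ for $n=2k$, and $(k+1)(k+2)(4k+3)/6$ for
$n=2k+1$. Substitution gives the theorem.
\end{proof}

\subsection{The grammar $G_{\Sec'}$}
Consider a word $x_{i_1}\cdots x_{i_m}y_j$ with $1\le i_1\le\cdots\le i_m\le j+1$.
Put $i_0=1$, $i_{m+1}=j+1$ and $h_r=i_{r+1}-i_r+1$. This identifies such words with
the compositions $h=(h_0,\ldots,h_m)$, and $y_0$ with $(1)$. The moves become the
following:
\begin{itemize}
\item $y_j\to y_jx_{j+1}$ appends a part $1$;
\item $x_{i_r}\to x_{i_r}x_{i_r+1}$ inserts a part $2$ between $h_{r-1}$ and $h_r$;
\item $x_{i_r}\to1$ merges $h_{r-1}$ and $h_r$ into their sum.
\end{itemize}
Call a composition \emph{elementary} if all its parts are $1$ or $2$, and its first
and last parts are $1$.

\begin{Proposition}
The composition $(h_0,\ldots,h_m)$ is a term of $D^n(y_0)$ if and only if $n=m+2d$
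and it has an elementary refinement with $m+1+d$ parts.
\end{Proposition}

\begin{proof}
Suppose that $h$ is reached by $n$ moves, $d$ of which are merges. Then $n=m+2d$.
Keeping the merged parts separate throughout produces the required refinement.
Conversely, such a refinement is reached from $(1)$ in $m+d$ moves, by appending
its parts $1$ and then inserting its parts $2$. A further $d$ merges give $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sec2}]
A part $2$ can always be split. So the possible values of $d$ for a given $h$ form
an interval $[d^-,d^+]$, where $d^+=\sum_r(h_r-1)$. For $m\ge1$, we have
\[
d^-=\lfloor h_0/2\rfloor+\lfloor h_m/2\rfloor+\sum_{0<r<m}\lfloor(h_r-1)/2\rfloor.
\]
For $m=0$, we have $d^-=0$ if $h_0=1$, and $d^-=\lceil h_0/2\rceil$ otherwise.
Summing over all compositions, we obtain
\begin{align*}
\sum_ht^{m+2d^+}&=\sum_{m\ge0}\frac{t^m}{(1-t^2)^{m+1}}=\frac1{1-t-t^2},\\
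\sum_ht^{m+2d^-}&=\frac{1+t^4}{1-t^2}
+\sum_{m\ge1}t^m\Bigl(\frac{1+t^2}{1-t^2}\Bigr)^2\Bigl(\frac2{1-t^2}\Bigr)^{m-1}
=\frac{1-t+t^3+t^4}{1-2t-t^2}.
\end{align*}
Each $h$ contributes $(t^{m+2d^-}-t^{m+2d^++2})/(1-t^2)$ to the generating function
of $\Omega(D^n(y_0))$. Therefore
\begin{align*}
\sum_{n\ge0}\Omega(D^n(y_0))t^n
&=\frac1{1-t^2}\left(\frac{1-t+t^3+t^4}{1-2t-t^2}-\frac{t^2}{1-t-t^2}\right)\\
&=1+\frac{2t}{1-2t-t^2}-\frac t{1-t-t^2}.\qedhere
\end{align*}
\end{proof}

The formula gives $1,3,8,21,53,132,325,795,1936,4701,11393$, which are the eleven
values computed in \cite{HJX}.

\subsection{The grammar $G_{\maj}$}
We use eight steps, divided into four types:
\[
\sU\colon(0,1),(-1,1);\quad \sL\colon(0,0),(-1,0);\quad
\sP\colon(1,0),(0,0);\quad \sQ\colon(1,-1),(0,-1).
\]
The two steps $(0,0)$ are regarded as distinct. An \emph{excursion} is a walk in
$\N^2$ with these steps, from the origin to the origin. It is \emph{reduced} if
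steps of type $\sL$ occur only at height zero and are never immediately followed by
a step of type $\sU$.

\begin{Proposition}\label{prop:walk}
The terms of $D^{N+1}(x_0)$ are in bijection with the reduced excursions of length
$N$.
\end{Proposition}

\begin{proof}
\textbf{Step 1: Encoding.}
Encode a finite list $i_1\le i_2\le\cdots$ by the infinite binary word whose $r$-th
digit $1$ is preceded by exactly $i_r$ zeros. The indices of the letters $x$ and
$y$ in a sorted word then give a pair $(X,Y)$. A move at a letter $x$ turns a digit
$1$ of $X$ into $0$, and prefixes $1$ to $X$ and $10$ to $Y$. A move at a letter
$y$ turns a digit $1$ of $Y$ into $0$, and prefixes $1$ to both words.

Apply $N$ moves to $D(x_0)=x_0y_0$, and number them backwards, so that move $1$ is
the last. In each of $X$ and $Y$, let cell $i-1$ be the digit $1$ created by move
$i$, and let cell $N$ be the initial digit $1$. Move $i$ may erase any surviving
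cell with number at least $i$. For $1\le i\le N$, let $\tau_i$, $\alpha_i$,
$\beta_i\in\{0,1\}$ indicate, respectively, that move $i$ is at a letter $x$, that
cell $i$ of $X$ is erased, and that cell $i$ of $Y$ is not erased. The final pair
is
\begin{equation}\label{eq:XY}
X=1\,(1-\alpha_1)\cdots(1-\alpha_N)\,0^\infty,\qquad
Y=1\,(0^{\tau_1}\beta_1)\cdots(0^{\tau_N}\beta_N)\,0^\infty.
\end{equation}
A triple $(\tau,\alpha,\beta)$ occurs if and only if, in each of $X$ and $Y$, the
moves can be matched with the erased cells so that move $i$ receives a cell with
number at least $i$. This means that the partial sums of
$(\tau_i-\alpha_i,\beta_i-\tau_i)$ lie in $\N^2$ and end at the origin. So the
triples are the excursions, and the type of a step records the block
$0^{\tau_i}\beta_i$:
\[
\sU=1,\qquad\sL=0,\qquad\sP=01,\qquad\sQ=00.
\]
It remains to show that each pair \eqref{eq:XY} comes from exactly one reduced
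excursion. Note that $X$ determines $\alpha$.

\smallskip
\noindent\textbf{Step 2: Existence.}
Suppose that an excursion is not reduced. At an offending $\sL$, or just after the
next step, the height is positive. Hence there is a later block $\sP$ or $\sQ$; let
$\mathsf Z$ be the first one. The height just before $\mathsf Z$ is positive.
Starting from the last $\sL$ before $\mathsf Z$, we find a factor
$\sL\sU^r\mathsf Z$. Put $\mathsf Z'=\sU$ if $\mathsf Z=\sP$, and $\mathsf Z'=\sL$
if $\mathsf Z=\sQ$. Keeping $\alpha$ fixed, we make the replacement
\[
\sL\mathsf Z\to\sQ\mathsf Z'\quad(r=0),\qquad
\sL\sU^r\mathsf Z\to\sP\sU^{r-1}\sL\mathsf Z'\quad(r\ge1).
\]
This preserves the word $Y$, the number of blocks and the height at the end of the
factor, and all heights remain nonnegative. In $\tau$, it replaces $0^{r+1}1$ by
$10^{r+1}$. So the abscissas weakly increase, and the final one is unchanged. We
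obtain an excursion with the same pair $(X,Y)$ and a smaller value of
$\sum_ii\tau_i$. Repeating the operation leads to a reduced excursion.

\smallskip
\noindent\textbf{Step 3: Uniqueness.}
Suppose that two distinct reduced excursions give the same pair. At the first block
where they differ, both read $Y$ from the same place and are at the same height. So
one uses $\sL$, and the other uses $\sP$ or $\sQ$. The height is therefore zero,
which rules out $\sQ$. But then the digit following $\sL$ is $1$, so $\sL$ is
followed by $\sU$, a contradiction.
\end{proof}

To estimate the number of reduced excursions, we follow the strategy of Bostan,
Raschel and Salvy \cite{BRS}. An additional argument is needed for the steps on the
boundary. Give the step $(\xi,\eta)$ the weight $v^{2\xi+\eta}/\mu$. Every
excursion of length $N$ then has weight $\mu^{-N}$. With $p=1/(v+2)$, the types
$\sU$, $\sP$, $\sQ$ and $\sL$ have total weights $p$, $vp$, $p$ and $p/v$. So the
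six steps of types $\sU$, $\sP$ and $\sQ$ carry a probability distribution. Using
$v^2+v=v^{-1}$, we find that it has mean zero and second moments
\[
\mathbf E\xi^2=\frac2{\mu v},\qquad
\mathbf E\eta^2=\frac{2(1+v^2)}{\mu v},\qquad
\mathbf E\xi\eta=-\frac{1+v^2}{\mu v}.
\]
Its correlation coefficient is $c=-\frac12\sqrt{1+v^2}$.

Let $K_N(z,z')$ be the probability that this random walk goes from $z$ to $z'$ in
$N$ steps without leaving $\N^2$. We use the following theorem of Denisov and
Wachtel \cite[Theorem 6]{DW}; see also \cite[Theorem 4]{BRS}. For a strongly
aperiodic walk that is irreducible in $\N^2$ and has bounded steps, mean zero and
correlation $c\in(-1,1)$, there is $C>0$ such that
\begin{equation}\label{eq:DW}
K_N(0,0)\sim C\,N^{-1-\pi/\arccos(-c)}.
\end{equation}
Our walk has the steps $(0,0)$, $(1,0)$ and $(0,\pm1)$, and it can move one unit to
the left by $(-1,1)$ followed by $(0,-1)$. So the theorem applies, and
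$K_N(0,0)\sim CN^{-\gamma}$. Below, $|z|$ is the $\ell^1$-norm.

\begin{Lemma}\label{lem:unif}
For each $\varepsilon>0$, there is $C_\varepsilon$ such that
\[
K_N(z,z')\le C_\varepsilon\,e^{\varepsilon(|z|+|z'|)}(N+1)^{-\gamma}
\qquad(N\ge0,\ z,z'\in\N^2).
\]
\end{Lemma}

\begin{proof}
By the local limit theorem, the unrestricted walk makes each of the displacements
$(\pm\kappa,0)$ and $(0,\pm\kappa)$ in $\kappa^2$ steps with probability of order
$\kappa^{-2}$. Fix an integer $\kappa$ for which these four probabilities exceed
$e^{-\varepsilon\kappa}$. Such a stage cannot leave $\N^2$ if it starts in
$(\kappa^2,\kappa^2)+\N^2$.

For $z\in\N^2$, put $z^*=(\kappa^2,\kappa^2)+\kappa\lfloor z/\kappa\rfloor$, with
the floor taken in each coordinate. At most $|z|/\kappa$ stages lead from
$(\kappa^2,\kappa^2)$ to $z^*$, or back. The origin is joined to
$(\kappa^2,\kappa^2)$, and $z^*$ to $z$, in both directions by walks in $\N^2$ of
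length at most $4\kappa^2$. Hence there is $c_\varepsilon>0$ such that, for all $z$
and $z'$, there are $M$ and $M'$ with
\[
K_M(0,z)\ge c_\varepsilon e^{-\varepsilon|z|},\qquad
K_{M'}(z',0)\ge c_\varepsilon e^{-\varepsilon|z'|}.
\]
The lemma follows, since \eqref{eq:DW} gives
\[
K_M(0,z)\,K_N(z,z')\,K_{M'}(z',0)\le K_{M+N+M'}(0,0)\le C'(N+1)^{-\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maj}]
Put $\omega_N=\Omega(D^{N+1}(x_0))$. Excursions without steps of type $\sL$ are
reduced. So $\mu^{-N}\omega_N\ge K_N(0,0)$ by Proposition \ref{prop:walk}, which
gives the lower bound in \eqref{eq:growth}.

For the upper bound, split a reduced excursion into two subsequences. The
\emph{skeleton} consists of the steps starting at height zero, and the \emph{core}
consists of the other steps. The core has no step of type $\sL$. The two
subsequences determine the excursion: after each $\sU$ of the skeleton, one reads
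the core until the height returns to zero.

Suppose that the skeleton has $l$ steps, $k$ of which have type $\sU$. Deleting
them changes each abscissa by at most $l$. So the core, started at $(l,k)$, stays
in $\N^2$. It ends at a point $(l',0)$ with $l'\le2l$, which is determined by the
skeleton. Let $w_l$ be the total weight of the possible skeletons of length $l$.
Lemma \ref{lem:unif} and the inequality $N+1\le(l+1)(N-l+1)$ yield
\begin{equation}\label{eq:upper}
\mu^{-N}\omega_N\le
C_\varepsilon\sum_{l=0}^N\frac{w_l\,e^{4\varepsilon l}}{(N-l+1)^{\gamma}}
\le\frac{C_\varepsilon}{(N+1)^{\gamma}}\sum_{l\ge0}w_l\,e^{4\varepsilon l}(l+1)^\gamma.
\end{equation}
The types of a skeleton form a word in $\sU,\sP,\sL$ with no factor $\sL\sU$. Such
a word is a sequence of factors $\sU$ and $\sL^i\sP$ $(i\ge0)$, followed by a power
of $\sL$. Thus $\sum_lw_lt^l$ is dominated coefficientwise by
\[
\Bigl(1-pt-\frac{vpt}{1-pt/v}\Bigr)^{-1}\frac1{1-pt/v}.
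\]
We have $p<v$. The inequality $p+vp/(1-p/v)<1$ is equivalent to $v^2+v>1$, which
holds. So this series has radius of convergence greater than $1$, and the last sum
in \eqref{eq:upper} is finite for small $\varepsilon$. This proves
\eqref{eq:growth}.

Next, $\gamma$ is irrational. Indeed, $\vartheta=\pi/(\gamma-1)$ satisfies
$2\cos2\vartheta=v^2-1$. If $\gamma$ were rational, all conjugates of $v^2$ would
be real, and so would those of $v=v^{-2}-1$. But $t^3+t^2-1$ is irreducible and has
discriminant $-23$.

Finally, suppose that $\omega_N$ is P-recursive, and let $F$ be the fourth
derivative of $\sum_N\omega_Nt^N$. Then $F$ is D-finite, with integer coefficients
and a positive radius of convergence. By the theorems of Chudnovsky, Andr\'e and
Katz (see \cite[Section 2.2]{BRS}), the minimal differential equation of such a
series has only regular singular points, with rational exponents. Hence, as $t$
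increases to $1/\mu$,
\[
F(t)\sim C''(1-\mu t)^r\log^k(1-\mu t)
\]
for some $C''\ne0$, $r\in\mathbb Q$ and $k\in\N$. On the other hand, since
$\gamma<5$, \eqref{eq:growth} shows that $F(t)$ lies between two positive multiples
of $(1-\mu t)^{\gamma-5}$ for $0\le t<1/\mu$. So $r=\gamma-5$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRS} A. Bostan, K. Raschel and B. Salvy, Non-D-finite excursions in the
quarter plane, \emph{J. Combin. Theory Ser. A} 121 (2014), 45--63.

\bibitem{Carlitz} L. Carlitz, A combinatorial property of $q$-Eulerian numbers,
\emph{Amer. Math. Monthly} 82 (1975), 51--54.

\bibitem{Chen93} W. Y. C. Chen, Context-free grammars, differential operators and
formal power series, \emph{Theoret. Comput. Sci.} 117 (1993), 113--129.

\bibitem{Chen26} W. Y. C. Chen, The grammatical calculus, arXiv:2607.17130.

\bibitem{ChenFu} W. Y. C. Chen and A. M. Fu, Context-free grammars for permutations
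and increasing trees, \emph{Adv. in Appl. Math.} 82 (2017), 58--82.

\bibitem{DW} D. Denisov and V. Wachtel, Random walks in cones, \emph{Ann. Probab.}
43 (2015), 992--1044.

\bibitem{Dumont} D. Dumont, Grammaires de William Chen et d\'erivations dans les
arbres et arborescences, \emph{S\'em. Lothar. Combin.} 37 (1996), Art. B37a.

\bibitem{FH} D. Foata and G.-N. Han, Multivariable tangent and secant
$q$-derivative polynomials, \emph{Mosc. J. Comb. Number Theory} 2 (2012).

\bibitem{GK} L. Guo and W. Keigher, On differential Rota--Baxter algebras,
\emph{J. Pure Appl. Algebra} 212 (2008), 522--540.

\bibitem{HJX} G.-N. Han, K. Q. Ji and H. Xiong, $q$-Derivative grammar,
arXiv:2604.23959, version dated June 14, 2026.

\bibitem{Hardouin} C. Hardouin, Iterative $q$-difference Galois theory,
\emph{J. Reine Angew. Math.} 644 (2010), 101--144.

\bibitem{KC} V. Kac and P. Cheung, \emph{Quantum Calculus}, Springer, New York,
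2002.

\bibitem{LSQ} B. Le Stum and A. Quir\'os, Formal confluence of quantum differential
operators, arXiv:1505.07258.

\bibitem{MSU} A. Masuoka, K. Saito and H. Umemura, Toward quantization of Galois
theory, arXiv:1501.06668.

\bibitem{Ore} O. Ore, Theory of non-commutative polynomials, \emph{Ann. of Math.}
34 (1933), 480--508.

\bibitem{Stanley} R. P. Stanley, Binomial posets, M\"obius inversion, and
permutation enumeration, \emph{J. Combin. Theory Ser. A} 20 (1976), 336--356.

\end{thebibliography}
\end{document}
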